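\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathbb H^2}

\begin{document}

\title[A short proof of Behrstock's counterexample]{A short proof of
Behrstock's counterexample on boundaries, stability, and commensurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrstock found right-angled Coxeter groups of quadratic divergence which
contain stable surface subgroups, and so are not quasi-isometric to
right-angled Artin groups. We give an elementary proof, based on a single
cancellation argument for words.
\end{abstract}

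\maketitle

\section*{Introduction}

This note gives a short proof that the right-angled Coxeter groups
constructed by Behrstock in \cite{Beh} have the properties discovered there.
Those properties refute each of the following statements.
\begin{itemize}
\item (Asked by Charney and Sisto.) A right-angled Coxeter group is either
relatively hyperbolic or has totally disconnected Morse boundary.
\item (Asked by Taylor.) Only relatively hyperbolic groups can have one-ended
stable subgroups.
\item (Folklore.) Quadratic divergence forces a right-angled Coxeter group to
be virtually a right-angled Artin group.
\end{itemize}

\begin{main}[Behrstock]
Let $\Gamma$ be any of the graphs of Section~\ref{sec:construction}, and let
$W$ be its right-angled Coxeter group. Then:
\begin{enumerate}
\item $W$ has quadratic divergence and is not relatively hyperbolic;
\item $W$ has a stable closed hyperbolic surface subgroup;
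\item the Morse boundary of $W$ contains an embedded circle;
\item $W$ is not quasi-isometric to any right-angled Artin group.
\end{enumerate}
\end{main}

The heart of the theorem is (2), which Behrstock deduced from the theory of
stability in hierarchically hyperbolic groups \cite{ABD}. It also follows from
the later classification of Morse special subgroups, due to Tran in dimension
two \cite[Theorem~1.11]{Tra} and to Genevois in general
\cite[Proposition~4.9]{Gen1}; see also \cite[Theorem~7.5]{RST} and, for
arbitrary Coxeter groups, \cite{CCT}. Genevois's proof is the shortest of these
and the closest to ours. It characterizes contracting convex subcomplexes of a
CAT(0) cube complex by joins of hyperplanes \cite[Theorem~3.6]{Gen2}, passes
from joins to grids by Ramsey's theorem, and then analyzes the labels of a
large grid. Separate theorems supply (1), through the $\mathcal{CFS}$ condition
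\cite{DaT}, and (4), through the Morse boundaries of right-angled Artin groups
\cite{CH,CCS}.

We use none of these results. Our observation is that no vertex outside
Behrstock's cycle has two neighbors on it, and that this gives, in one
paragraph, an exact formula for distances in $W$ (Lemma~\ref{lem:formula}).
The formula yields both stability and the lower bound on divergence. The upper
bound and part (4) have short direct proofs.

The formula is a sharp form of strong contraction, and the ways we apply it
are classical: contraction implies the Morse property
\cite[Lemma~3.3]{Sul} and at least quadratic divergence
\cite[Proposition~3.3]{KL}. Detouring through a chain of flats, as in our upper
bound, is the idea of \cite{BC} and \cite[Proposition~4.7]{DaT}. The
obstruction in (4) is a special case of the theorem of Cordes and Hume that
stable subsets of right-angled Artin groups are quasi-trees \cite{CH}; we prove
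it with the familiar path around three sides of a square, as in
\cite[Lemma~4.6]{Gen1}. All of these arguments are given in full, and the
general facts we quote are stated where they are used.

\section{The construction}\label{sec:construction}

The graph $\Gamma_n$ has two vertices $a_i,b_i$ on each \emph{level}
$i=1,\dots,n$, and two vertices are adjacent exactly when their levels are
consecutive. Take $m\ge5$ and a set $\PP=\{p_1,\dots,p_m\}$ of vertices whose
levels pairwise differ by at least $3$. This is equivalent to the requirement
in \cite{Beh} that no two of them lie in a common join of $\Gamma_n$. Form
$\Gamma$ by adding the edges $p_1p_2,\dots,p_{m-1}p_m,p_mp_1$. Then $\PP$ spans
an induced $m$-cycle, and any two consecutive levels span an induced square.

Call a set $Q$ of vertices \emph{secluded} if every vertex outside $Q$ has at
most one neighbor in $Q$. We need two examples.
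\begin{itemize}
\item The set $\PP$ is secluded. Indeed, a vertex outside $\PP$ on level $i$
has all its neighbors on levels $i\pm1$, and these two levels contain at most
one vertex of $\PP$ between them.
\item For $i=1,2$, let $q_i$ be the other vertex on the level of $p_i$. Then
$q_1,q_2\notin\PP$ and their levels differ by at least $3$, so they are not
adjacent and have no common neighbor. Thus $L=\{q_1,q_2\}$ is secluded.
\end{itemize}

The group $W$ is generated by the vertices of $\Gamma$, subject to the
relations that each is an involution and that adjacent vertices commute. We
work in its Cayley graph, with word length $|\cdot|$ and metric $d$. A
\emph{cancelling pair} in a word consists of two occurrences of a letter $s$
with only neighbors of $s$ between them. Tits's solution of the word problem
\cite[Theorem~3.4.2]{Dav} says here that
\begin{quote}
\emph{a word is geodesic if and only if it has no cancelling pair.}
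\end{quote}
In particular, the subgroup $W_Q$ generated by a set $Q$ of vertices is the
right-angled Coxeter group of the subgraph induced on $Q$, and each of its
elements is spelled by a geodesic word in the letters of $Q$. So $W_Q$ is
isometrically embedded in $W$.

\section{Properties}

\subsection{A distance formula}

\begin{lem}\label{lem:formula}
Let $Q$ be secluded. For each $x\in W$, let $\pi(x)$ be a point of $W_Q$
nearest to $x$. If $d(\pi(x),\pi(y))\ge2$, then
\[
d(x,y)=d(x,W_Q)+d(\pi(x),\pi(y))+d(y,W_Q).
\]
\end{lem}

\begin{proof}
Choose geodesic words $u,k,v$, with $k$ in the letters of $Q$, such that
$x=\pi(x)u$, $\pi(y)=\pi(x)k$ and $y=\pi(y)v$. We must show that $u^{-1}kv$ is
geodesic. Suppose it has a cancelling pair, with letter $s$. The two
occurrences lie in different factors, so, exchanging $x$ and $y$ if necessary,
we may assume that the second lies in $v$. It can then be moved to the front of
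$v$, which makes $\pi(y)s$ closer to $y$ than $\pi(y)$ is. Hence $s\notin Q$.
The first occurrence is therefore in $u^{-1}$ and not in $k$, so every letter
of $k$ is a neighbor of $s$. Since $s$ has at most one neighbor in $Q$, we get
$|k|\le1$, a contradiction.
\end{proof}

\subsection{Quadratic divergence}

We use Gersten's definition \cite{Ger}. For $0<\rho\le1$, let $\delta_\rho(r)$
be the maximum, over $x,y$ with $|x|=|y|=r$, of the length of a shortest path
from $x$ to $y$ avoiding the open ball of radius $\rho r$ about the identity.

\begin{prop}\label{prop:div}
For every $\rho$, the function $\delta_\rho(r)$ grows quadratically.
Consequently $W$ is not relatively hyperbolic.
\end{prop}

\begin{proof}
\emph{Lower bound.} The subgroup $W_L$ is a bi-infinite geodesic. Identify it
with $\mathbb Z$, with the identity at $0$, and apply Lemma~\ref{lem:formula}
to $L$. Put $R=\rho r$, and take a path from $-r$ to $r$ avoiding the open
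$R$-ball. By the lemma, $\pi$ changes by at most $1$ along each edge. So for
each even $j$ with $|j|\le R/2$ the path has a first vertex $x_j$ with
$\pi(x_j)=j$, and these vertices occur in order. Each is at distance at least
$R-|j|\ge R/2$ from $W_L$, so the lemma gives $d(x_j,x_{j+2})\ge R$. The path
thus has length at least $2R\lfloor R/4\rfloor$.

\emph{Upper bound.} Call a path \emph{avoidant} if it misses the open $r$-ball.
Let $D_i=\langle a_i,b_i\rangle$, an infinite dihedral group. For $|g|\le r$, a
\emph{tip} of $g$ is a point $gz$, where $z$ lies in some $D_i$ and $|z|=2r$.
Every point at distance at least $2r$ from $g$, and in particular every tip,
lies outside the open $r$-ball. We make three observations.
\begin{enumerate}
\item[(a)] \emph{Any two tips of $g$ are joined by an avoidant path of length
at most $4rn$.} If $z\in D_i$ and $z'\in D_{i+1}$ have length $2r$, then the
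path $gz\to gzz'\to gz'$ in the grid $g(D_i\times D_{i+1})$ has length $4r$ and
stays at distance at least $2r$ from $g$. At most $n$ such moves are needed.
\item[(b)] \emph{If $s$ is a generator and $|g|,|gs|\le r$, then some tip of
$g$ is adjacent to a tip of $gs$.} Take $z$ from a level next to that of $s$;
then $gsz=gzs$.
\item[(c)] \emph{If $|x|=r$, then $x$ is joined to one of its tips by an
avoidant path of length $2r$.} Let $u$ be a shortest element of the line
$xD_1$. Then $|uw|=|u|+|w|$ for all $w\in D_1$, since a cancelling pair would
make $ua_1$ or $ub_1$ shorter than $u$. So walk from $x$ along this line, away
from $u$.
\end{enumerate}
Given $|x|=|y|=r$, apply (c) at $x$ and $y$, and apply (a) and (b) along a path
of length $2r$ from $x$ to $y$ through the identity. This gives
\[
\delta_\rho(r)\le\delta_1(r)\le 4r+(2r+1)4rn+2r .
\]

The last assertion holds because a group which is hyperbolic relative to proper
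subgroups has at least exponential divergence \cite[Theorem~1.3]{Sis}.
\end{proof}

\subsection{Stable surface subgroups}

A finitely generated undistorted subgroup is \emph{stable} \cite{DT} if, for
each $\lambda$, there is a uniform bound on the Hausdorff distance between two
$(\lambda,\lambda)$-quasigeodesics of the ambient group which join the same two
points of the subgroup.

Let $H=W_\PP$. This is the group generated by the reflections in the sides of a
right-angled hyperbolic $m$-gon. Thus it is quasi-isometric to $\HH$, and it
has a closed hyperbolic surface subgroup of finite index.

\begin{prop}\label{prop:stable}
The subgroup $H$ is stable in $W$, and hence so is its finite-index surface
subgroup.
\end{prop}

\begin{proof}
Let $\gamma$ be a quasigeodesic with endpoints in $H$. After the usual bounded
perturbation \cite[Lemma~III.H.1.11]{BH}, we may assume that $\gamma$ is an
edge path and that any subpath, from $x$ to $y$ say, has length at most
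$\lambda d(x,y)+\lambda$. Here $\lambda$ is a positive integer depending only
on the quasigeodesic constants.

A vertex of $\gamma$ farther than $\lambda$ from $H$ lies on a subpath which
stays at distance at least $\lambda$ from $H$, and whose endpoints $x,y$ are at
distance exactly $\lambda$ from $H$. Let $\ell$ be the length of this subpath,
and cut it into at most $\ell/(2\lambda)+1$ pieces of length at most
$2\lambda$. By Lemma~\ref{lem:formula} for $\PP$, the two ends of each piece
have projections at distance at most $1$. Therefore
\[
\ell\le\lambda\, d(x,y)+\lambda
\le\lambda\Bigl(2\lambda+\frac{\ell}{2\lambda}+1\Bigr)+\lambda ,
\]
that is, $\ell\le4\lambda^2+4\lambda$. So $\gamma$ stays within
$2\lambda^2+3\lambda$ of $H$.

It follows that $\pi\circ\gamma$ is uniformly close to $\gamma$, and is a
uniform quasigeodesic in the isometrically embedded hyperbolic group $H$. By
the Morse lemma \cite[Theorem~III.H.1.7]{BH}, it is uniformly Hausdorff close
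to any geodesic of $H$ with the same endpoints. This proves stability.
\end{proof}

The inclusion of a stable subgroup induces a topological embedding of its
Gromov boundary into the Morse boundary of the ambient group
\cite[Proposition~4.2]{Cor}. Since $\partial H$ is a circle, we obtain:

\begin{cor}\label{cor:circle}
There is an embedded circle in the Morse boundary of $W$.
\end{cor}

\begin{rem}
Although we do not need this, the same method shows that $W_Q$ is Morse
whenever $Q$ is square-complete, which is the substantial direction of the
criterion of Tran and Genevois. Here the finite graph is arbitrary, and
\emph{square-complete} means that each induced square with two opposite
vertices in $Q$ lies in $Q$.

Let $\omega$ be the clique number and take $u,k,v$ as in
Lemma~\ref{lem:formula}, with $|k|>\omega$. Then $k$ contains distinct
non-adjacent letters $p,q$. Choose geodesic spellings $u=cu'$ and $v=cv'$, with
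$c$ as long as possible subject to each of its letters being adjacent to each
letter of $k$. As in the lemma, $u^{-1}k$ and $kv$ are geodesic, and hence so
are $u'^{-1}k$ and $kv'$. By the maximality of $c$, the word $u'^{-1}kv'$ is a
geodesic spelling of $x^{-1}y$. Now induct along $c$. If the letters preceding
a letter $t$ are outside $Q$, then each is equal or adjacent to $t$, since
otherwise it would span an induced square with $p,t,q$. So $t$ moves to the
front of $v$, and is therefore a new letter outside $Q$. Thus $|c|\le\omega$,
and $d(x,y)\ge|u|+|k|+|v|-2\omega$. The estimate in
Proposition~\ref{prop:stable} now applies, at distance $\omega(\lambda+1)$ from
$W_Q$ and with pieces of length at most $2\omega\lambda$.
\end{rem}

\section{Applications}

\subsection{Morse boundaries}

Proposition~\ref{prop:div} and Corollary~\ref{cor:circle} show that $W$ is not
relatively hyperbolic and that its Morse boundary is not totally disconnected.
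This answers the question of Charney and Sisto.

\subsection{Stable subgroups}

Closed hyperbolic surface groups are one-ended, so
Propositions~\ref{prop:div} and~\ref{prop:stable} answer Taylor's question.

\subsection{Commensurability}

Commensurable groups are quasi-isometric, so the next result answers the third
question. It also completes the proof of the theorem.

We recall two standard facts about the Cayley graph of a right-angled Artin
group $A$. Let $v$ be a generator, and let $A_v$ be the subgroup generated by
its neighbors. First, $\langle v\rangle\times A_v$ embeds isometrically, with
the sum metric. Second, for $g\in A$, the edges $(gb,gbv)$ with $b\in A_v$ are
those dual to a hyperplane. Hence if a geodesic contains one of these edges,
then every path with the same endpoints contains one of them \cite{Sag}.

\begin{prop}
No right-angled Artin group is quasi-isometric to $W$.
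\end{prop}

\begin{proof}
Suppose $A$ is such a group. Composing $\HH\to H\subset W\to A$ gives a
quasi-isometric embedding $\phi\colon\HH\to A$. By
Proposition~\ref{prop:stable}, it has the following property.
\begin{itemize}
\item[$(*)$] Two quasigeodesics of $A$ with the same endpoints, both within $C$
of $\phi(\HH)$, have Hausdorff distance bounded in terms of $C$ and their
quasigeodesic constants.
\end{itemize}

Fix $o\in\HH$, and let $\xi,\eta$ be antipodal points on the circle $S$ of
large radius $R$ about $o$. Below, $C$ denotes a constant independent of $R$.
The diameter from $\xi$ to $\eta$ maps to a uniform quasigeodesic through
$\phi(o)$. So, by $(*)$, a geodesic from $\phi(\xi)$ to $\phi(\eta)$ contains
an edge $(g,gv)$ within $C$ of $\phi(o)$. Following the image of a semicircle
gives a second path from $\phi(\xi)$ to $\phi(\eta)$, which stays within $C$ of
$\phi(S)$. This path contains an edge $(gb,gbv)$ with $b\in A_v$. Thus $g$ and
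$gb$ are within $C$ of $\phi(\HH)$, and $t=|b|$ tends to infinity with $R$.

A geodesic from $g$ to $gb$ in $gA_v$ is one side of an isometrically embedded
$t\times t$ grid, whose other three sides form the $(3,0)$-quasigeodesic
\[
g\to gv^t\to gv^tb\to gb .
\]
These two paths are at Hausdorff distance $t$, which contradicts $(*)$ for
large $R$.
\end{proof}

\section{Further questions}

Circles in the Morse boundary need not come from square-complete cycles in the
presentation graph \cite{GKLS}; for the structure of the components of the
boundary in general, see \cite{CKR}. Let $W'$ be the right-angled Coxeter group
on the $1$-skeleton of the $3$-cube. As remarked in \cite{GKLS}, its Morse
boundary is not totally disconnected, yet no suitable cycle appears even after
passing to a finite-index reflection subgroup. So Lemma~\ref{lem:formula} does
not account for this example.

\begin{question}
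Can one exhibit a circle in the Morse boundary of $W'$ by a cancellation
argument like that of Lemma~\ref{lem:formula}?
\end{question}

\end{document}
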